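\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=28mm]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\GW}{\mathfrak W}
\newcommand{\GU}{\mathfrak U}
\newcommand{\gev}{g_{\mathrm{ev}}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\op}{Op}
\DeclareMathOperator{\dist}{dist}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[Trace asymptotics for Hankel-type operators]
{A short proof of the trace asymptotics for Hankel-type operators
with discontinuous symbols}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Hankel operators, discontinuous symbols, Widom's conjecture,
wave packets}
\subjclass[2020]{Primary 47G30; Secondary 47B10, 47B35}

\begin{abstract}
We give a self-contained proof of Sobolev's asymptotic trace formula for
multi-dimensional Hankel-type operators with discontinuous symbols.
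The trace is written exactly as an integral over wave packets, and the
asymptotics follows by dominated convergence. Neither the Widom--Sobolev
formula nor any trace norm estimate is used, and the domains need only be
Lipschitz.
\end{abstract}

\maketitle

\section{Introduction}

The basic example of a Hankel operator whose symbol has a jump is the
\textsl{Carleman operator} on $L^2(0,\infty)$, which we normalise as
\[
(Kf)(t)=\frac1{2\pi}\int_0^\infty\frac{f(t')}{t+t'}\,dt'.
\]
The unitary map $f\mapsto e^{p/2}f(e^p)$ turns $K$ into convolution on
$\R$ with $(4\pi\cosh(p/2))^{-1}$, that is, into the Fourier multiplier
$(2\cosh\pi\omega)^{-1}$. Hence $K\ge0$, and for continuous $g$
\begin{equation}\label{mellin:eq}
\langle g(K)f,f\rangle=\frac1{2\pi}\int_\R
g\Bigl(\frac1{2\cosh\pi\omega}\Bigr)
\biggl|\int_0^\infty f(t)\,t^{-\frac12-i\omega}\,dt\biggr|^2d\omega .
\end{equation}
Truncations of $K$ have discrete spectrum, with a counting function that
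grows like the logarithm of the truncation parameter. Results of this
kind go back to H.S.~Wilf and H.~Widom; see the introduction to
\cite{SobH}.

In \cite{SobH} A.V.~Sobolev found a version of this logarithmic law in
dimension $d\ge2$. For a symbol $a=a(x,\xi)$ and a parameter
$\alpha\ge1$, let
\[
(\op^l_\alpha(a)u)(x)=\Bigl(\frac\alpha{2\pi}\Bigr)^d
\iint e^{i\alpha(x-y)\cdot\xi}a(x,\xi)u(y)\,dy\,d\xi .
\]
Given domains $\Lambda,\Omega\subset\R^d$ with indicator functions
$\chi_\Lambda,\chi_\Omega$, put
$P_{\Omega,\alpha}=\op^l_\alpha(\chi_\Omega(\xi))$, which is an
orthogonal projection in $L^2(\R^d)$. The \textsl{Hankel-type operators}
of \cite{SobH} are
\[
G_\alpha(a)=(1-\chi_\Lambda)P_{\Omega,\alpha}\op^l_\alpha(a)
P_{\Omega,\alpha}\chi_\Lambda,
\qquad
H_\alpha(a)=G_\alpha(a)+G_\alpha^*(a).
\]
The main theorem of that paper gives the leading term of
$\tr g(H_\alpha(a))$ as $\alpha\to\infty$. Its proof is a reduction to a
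local form of the two-term trace formula conjectured by Widom \cite{W82}
and proved in Sobolev's hundred-page memoir \cite{SobM}. It also takes
from \cite{SobM} trace norm bounds for products and commutators, and a
Hilbert--Schmidt bound for $G_\alpha(a)$.

Widom's formula was later extended to piecewise smooth domains
\cite{SobP}, and it has an analogue for spectral projections of
Schr\"odinger operators \cite{MZ}. S.~Fournais, M.D.~Larsen,
R.~Seiringer and J.P.~Solovej \cite{FLSS} have proved it for sets of
finite perimeter. We know their work only through the statement, for
$a=1$ and polynomial $g$, quoted in \cite{KL}, and so have not compared
their method with ours.

The purpose of this note is to prove the theorem of \cite{SobH} directly,
without any form of Widom's formula. We expand the trace in wave packets
$u_{x,\xi}$ whose width is proportional to the distance from $x$ to
$\partial\Lambda$. Such a packet lives inside $\Lambda$, so
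$G_\alpha(a)$ nearly annihilates it unless
\[
\alpha\,\dist(x,\partial\Lambda)\,\dist(\xi,\partial\Omega)\lesssim1 .
\]
If $\dist(x,\partial\Lambda)\asymp\alpha^{-\sigma}$ with $0<\sigma<1$,
each of the remaining packets sees two half-spaces and a constant symbol,
and for these $|G_\alpha(a)|$ is a multiple of $K$. The factor
$\log\alpha$ comes from the change of variable to $\sigma$. Since the
operators are applied to one packet at a time, strong convergence to the
half-space model is all that is needed. Thus there is no error of
flattening the boundaries to estimate, the points where the two normals
are orthogonal need no separate estimate, and all admissible $g$ are
treated at once.

Several ingredients have been used before. The reduction of a half-space
problem to a family of problems on lines is due to Widom \cite{W90}, and
the use of a dilation invariant model in one dimension is classical, see
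H.J.~Landau and Widom \cite{LW}. Localisation on the scale of the
distance to the boundary appears, for instance, in \cite{SobM} and
\cite{FG}. Our partition of unity is a variant of the continuous one of
Solovej and W.~Spitzer \cite{SS}. Wave packets adapted to the boundary
were used for eigenvalue bounds by A.~Israel and A.~Mayeli \cite{IM}.
The separation of a Whitney cube from the complement of $\Lambda$ is
central to the bounds of A.~Kulikov and Larsen \cite{KL}.

Throughout, $\|\cdot\|$ is the $L^2$ norm or the operator norm,
$|G|=(G^*G)^{1/2}$, $D=-i\nabla$, and $\hat v$ is the unitary Fourier
transform of $v$. Positive constants $C,c$ may depend on
$\Lambda,\Omega,a,g$ and on fixed cut-offs, but not on $\alpha$, $x$ or
$\xi$.

\section{Main result}

By a \textsl{Lipschitz domain} we mean an open set which, near each
boundary point and after a rotation, is the region above the graph of a
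Lipschitz function. Let $n(x)$ and $m(\xi)$ be the exterior unit normals
to $\partial\Lambda$ and $\partial\Omega$; they exist almost everywhere.
In the notation of \cite{SobH}, put
\begin{gather*}
\GW_1(b;\partial\Lambda,\partial\Omega)=\frac1{(2\pi)^{d-1}}
\int_{\partial\Lambda}\int_{\partial\Omega}
b(x,\xi)\,|n(x)\cdot m(\xi)|\,dS_\xi\,dS_x,\\
\GU(g;b)=\frac2{\pi^2}\int_0^1\frac{g(bt/2)}{t\sqrt{1-t^2}}\,dt,
\qquad
\gev(t)=\frac{g(t)+g(-t)}2 .
\end{gather*}

\begin{thm}\label{main:thm}
Let $d\ge2$ and let $\Lambda,\Omega\subset\R^d$ be bounded Lipschitz
domains. Suppose that $a$ is compactly supported in $\R^d\times\R^d$ and
\begin{equation}\label{symbol:eq}
\sup_{x,\xi}|\nabla_x^k\nabla_\xi^l a(x,\xi)|<\infty,
\qquad 0\le k,l\le d+2 .
\end{equation}
Suppose that $\gev(t)=t^2h(t)$ with $h$ continuous on $\R$. Then, as
$\alpha\to\infty$,
\begin{equation}\label{main:eq}
\tr g(H_\alpha(a))=\alpha^{d-1}\log\alpha\;
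\GW_1\bigl(\GU(\gev;|a|);\partial\Lambda,\partial\Omega\bigr)
+o(\alpha^{d-1}\log\alpha).
\end{equation}
\end{thm}

Theorem 1 of \cite{SobH} is the case where $\Lambda$ is $C^1$ and
$\Omega$ is $C^3$.

From now on we write $A=\op_\alpha^l(a)$, $P=P_{\Omega,\alpha}$ and
$G=G_\alpha(a)$. The operator $A$ is bounded (see \eqref{A:eq} below) and
$P\chi_\Lambda$ has a square integrable kernel, so $G$ is
Hilbert--Schmidt. In its Schmidt expansion
$G=\sum s_k\langle\,\cdot\,,f_k\rangle\tilde f_k$, $s_k>0$, the $f_k$
vanish outside $\Lambda$ and the $\tilde f_k$ vanish in $\Lambda$. The
non-zero eigenvalues of $H_\alpha(a)$ are therefore $\pm s_k$, with
eigenfunctions $f_k\pm\tilde f_k$, and
\begin{equation}\label{even:eq}
\tr g(H_\alpha(a))=\sum_k\bigl(g(s_k)+g(-s_k)\bigr)=2\tr\gev(|G|).
\end{equation}
As in \cite{SobH}, nothing is assumed about the odd part of $g$. If
$g(H_\alpha(a))$ is not trace class, its trace is understood as the
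absolutely convergent sum in \eqref{even:eq}. We assume below that
$g=\gev$.

\begin{rem}
The eigenvalue asymptotics of \cite{SobH} follows by squeezing the
indicator of $(\lambda,\infty)$ between continuous functions: for
$\lambda>0$, the number of eigenvalues of $H_\alpha(a)$ above $\lambda$
is
\[
\frac{\alpha^{d-1}\log\alpha}{\pi^2}\;
\GW_1\Bigl(\cosh^{-1}\max\Bigl\{1,\frac{|a|}{2\lambda}\Bigr\};
\partial\Lambda,\partial\Omega\Bigr)+o(\alpha^{d-1}\log\alpha).
\]
\end{rem}

In Section \ref{aux:sec} we write $\tr g(|G|)$ as an integral and bound
the integrand. In Section \ref{proof:sec} we find the pointwise limit of
the integrand and integrate it.

\section{Auxiliary estimates}\label{aux:sec}

Integrating by parts and using \eqref{symbol:eq}, we have
\[
a(x,\xi)=\iint\tilde a(p,q)e^{i(x\cdot p+\xi\cdot q)}\,dp\,dq,
\qquad
|\tilde a(p,q)|\le C(1+|p|)^{-d-2}(1+|q|)^{-d-2}.
\]
Consequently $A$ is a superposition of unitary operators,
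\begin{equation}\label{A:eq}
(Au)(y)=\iint\tilde a(p,q)\,e^{iy\cdot p}\,u(y+q/\alpha)\,dp\,dq,
\end{equation}
and $\|G\|\le\|A\|\le M:=\|\tilde a\|_{L^1}$.

Put
\[
\delta(x)=\dist(x,\R^d\setminus\Lambda),\qquad
\rho(\xi)=\dist(\xi,\partial\Omega).
\]
Fix a real $\beta\in C_0^\infty(\R^d)$ supported in $\{|z|\le1/2\}$, with
$\|\beta\|=1$. For $x\in\Lambda$ and $\xi\in\R^d$ define the
\textsl{wave packet} $u_{x,\xi}$ by
\[
u_{x,\xi}(y)=e^{i\alpha\xi\cdot y}\phi_x(y),\qquad
\phi_x(y)=\delta(y)^{-d/2}\beta\Bigl(\frac{y-x}{\delta(y)}\Bigr).
\]
Expressions of this form are taken to be zero where the denominator
vanishes. Since $\delta$ is $1$-Lipschitz, the inequality
$|y-x|\le\delta(y)/2$ implies
\begin{equation}\label{support:eq}
\tfrac23\,\delta(x)\le\delta(y)\le2\delta(x),\qquad |y-x|\le\delta(x).
\end{equation}
So $\phi_x$ is a Lipschitz function with compact support in $\Lambda$,
with $|\phi_x|\le C\delta(x)^{-d/2}$ and
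$|\nabla\phi_x|\le C\delta(x)^{-d/2-1}$. Hence
\begin{equation}\label{norms:eq}
\|\phi_x\|\le C,\qquad\|\nabla\phi_x\|\le C/\delta(x).
\end{equation}
For $y\in\Lambda$ the ball $\{x:|x-y|\le\delta(y)/2\}$ lies in $\Lambda$,
and therefore
\begin{equation}\label{unity:eq}
\int_\Lambda\phi_x(y)^2\,dx=1,\qquad y\in\Lambda .
\end{equation}

\begin{lem}\label{trace:lem}
Let $F_\alpha(x,\xi)=\langle g(|G|)u_{x,\xi},u_{x,\xi}\rangle$. Then
\[
\tr g(|G|)=\Bigl(\frac\alpha{2\pi}\Bigr)^d
\int_\Lambda\int_{\R^d}F_\alpha(x,\xi)\,d\xi\,dx .
\]
\end{lem}

\begin{proof}
By Plancherel's theorem and \eqref{unity:eq},
\[
\Bigl(\frac\alpha{2\pi}\Bigr)^d\int_\Lambda\int_{\R^d}
|\langle f_k,u_{x,\xi}\rangle|^2\,d\xi\,dx
=\int_\Lambda\|f_k\phi_x\|^2\,dx=1 .
\]
Multiply by $g(s_k)$ and sum over $k$, using $\sum|g(s_k)|<\infty$.
\end{proof}

The next lemma supplies the majorant.

\begin{lem}\label{bound:lem}
For all $x\in\Lambda$, $\xi\in\R^d$ and $\varepsilon>0$,
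\begin{gather}
|F_\alpha(x,\xi)|\le C\bigl(1+\alpha\delta(x)\rho(\xi)\bigr)^{-2},
\label{point:eq}\\
\int_{\rho(\xi)\ge\varepsilon}|F_\alpha(x,\xi)|\,d\xi
\le C_\varepsilon\bigl(1+\alpha\delta(x)\bigr)^{-2}.
\label{tail:eq}
\end{gather}
\end{lem}

\begin{proof}
Write $e_\xi(y)=e^{i\alpha\xi\cdot y}$ and $u=u_{x,\xi}=e_\xi\phi_x$.
Since $|g(t)|\le Ct^2$ on $[0,M]$, we have
$|F_\alpha(x,\xi)|\le C\|Gu\|^2\le C$. For \eqref{point:eq} it thus
suffices to show that
\begin{equation}\label{Gu:eq}
\|Gu\|\le\frac C{\alpha\delta(x)\rho(\xi)},
\qquad\xi\notin\partial\Omega .
\end{equation}
For every $v\in H^1(\R^d)$,
\begin{equation}\label{freeze:eq}
\bigl\|\bigl(P-\chi_\Omega(\xi)\bigr)e_\xi v\bigr\|
\le\frac{\|\nabla v\|}{\alpha\rho(\xi)},
\qquad
\bigl\|\bigl(A-a(\cdot,\xi)\bigr)e_\xi v\bigr\|
\le\frac{C\|\nabla v\|}\alpha .
\end{equation}
The first bound follows by Plancherel's theorem from
$|\chi_\Omega(\xi+\eta/\alpha)-\chi_\Omega(\xi)|
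\le|\eta|/(\alpha\rho(\xi))$. The second follows from \eqref{A:eq},
because $\|v(\cdot+q/\alpha)-v\|\le|q|\,\|\nabla v\|/\alpha$ and
$|q|\,\tilde a\in L^1$.

If $\xi\notin\Omega$, then $\|Gu\|\le M\|Pu\|$, and \eqref{Gu:eq} follows
from \eqref{freeze:eq} and \eqref{norms:eq}. If $\xi\in\Omega$, put
$w=a(\cdot,\xi)\phi_x$. This function vanishes outside $\Lambda$, so
\[
Gu=(1-\chi_\Lambda)
\bigl[PA(P-1)u+P(Au-e_\xi w)+(P-1)e_\xi w\bigr].
\]
Here $\delta(x)\le C$, whence $\|\nabla w\|\le C/\delta(x)$, and also
$\rho(\xi)\le C$. Applying \eqref{freeze:eq} to each of the three terms
gives \eqref{Gu:eq}.

In \eqref{tail:eq}, the part of the integral over the bounded set
$\Omega$ is covered by \eqref{point:eq}. If $\xi\notin\Omega$ and
$\rho(\xi)\ge\varepsilon$, then
\[
|F_\alpha(x,\xi)|\le C\|Pu\|^2
=C\int_{|\eta|\ge\alpha\varepsilon}
\chi_\Omega(\xi+\eta/\alpha)\,|\hat\phi_x(\eta)|^2\,d\eta .
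\]
The integral of the right-hand side in $\xi$ is at most
$C|\Omega|\min\{\|\phi_x\|^2,
(\alpha\varepsilon)^{-2}\|\nabla\phi_x\|^2\}$,
and \eqref{norms:eq} completes the proof.
\end{proof}

\section{Proof of Theorem \ref{main:thm}}\label{proof:sec}

\subsection{One wave packet, reduction to the Carleman operator}
We use graph coordinates near the boundary. Every point of
$\partial\Lambda$ has a neighbourhood
\[
\{x+t\nu:\ x\in S,\ |t|<t_0\},\qquad 0<t_0\le1,
\]
where $S\subset\partial\Lambda$ is a piece of a Lipschitz graph and $\nu$
is the constant unit vector pointing vertically upwards, with the
following properties. The point $x+t\nu$ lies in $\Lambda$ if and only if
$t>0$, the volume element is $|\nu\cdot n(x)|\,dS_x\,dt$, and
\begin{equation}\label{chart:eq}
\nu\cdot n(x)<0,\qquad
c|t|\le\dist(x+t\nu,\partial\Lambda)\le|t| .
\end{equation}
We call $(S,\nu,t_0)$ a \textsl{chart}.

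A point $x\in S$ is \textsl{regular} if the graph is differentiable
there. Almost every point is regular by Rademacher's theorem, and every
point is regular in the $C^1$ case. If $x$ is regular and $n=n(x)$, then
in any fixed ball the set $r^{-1}(\Lambda-x)$ lies between two
half-spaces $\{n\cdot z<\pm o(1)\}$ as $r\downarrow0$. Thus, for
$n\cdot z\ne0$,
\begin{equation}\label{flat:eq}
\chi_\Lambda(x+rz)\to\chi_-(n\cdot z),\qquad
\delta_r(z):=\frac{\delta(x+rz)}r\to\delta_0(z):=\max\{-n\cdot z,0\},
\end{equation}
where $\chi_-$ is the indicator of $(-\infty,0)$. The same remarks apply
to $\Omega$, whose charts we denote by $(\Sigma,\mu,t_1)$.

\begin{lem}\label{limit:lem}
Fix regular points $x\in S$ and $\xi\in\Sigma$, and write $n=n(x)$,
$m=m(\xi)$, $b=|a(x,\xi)|$. There is a function $F_0$ on $\R$ such that,
for every $\tau\in\R$,
\begin{equation}\label{limit:eq}
F_\alpha\Bigl(x+r\nu,\ \xi+\frac{\tau\mu}{\alpha r}\Bigr)\to F_0(\tau)
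\qquad\text{as } r\downarrow0,\ \alpha r\to\infty .
\end{equation}
Moreover,
\begin{equation}\label{mass:eq}
\int_\R F_0(\tau)\,d\tau
=\pi\,\GU(g;b)\,\frac{|n\cdot m|}{|\nu\cdot n|\,|\mu\cdot m|}.
\end{equation}
\end{lem}

\begin{proof}
\textit{Step 1: the limit.} Consider the unitary operator
\[
(Uv)(y)=r^{-d/2}e^{i\alpha\xi\cdot y}\,v\bigl((y-x)/r\bigr).
\]
By \eqref{flat:eq} and its analogue for $\Omega$, we have the strong
limits
\begin{align*}
U^*\chi_\Lambda U&=\chi_\Lambda(x+rz)\to Q_0:=\chi_-(n\cdot z),\\
U^*PU&=\chi_\Omega\bigl(\xi+D/(\alpha r)\bigr)\to P_0:=\chi_-(m\cdot D).
\end{align*}
By \eqref{A:eq},
\[
(U^*AUv)(z)=\iint\tilde a(p,q)\,e^{i(x\cdot p+\xi\cdot q)}\,
e^{irz\cdot p}\,v\bigl(z+q/(\alpha r)\bigr)\,dp\,dq .
\]
For fixed $p,q$ the unitary operators
$v\mapsto e^{irz\cdot p}v(z+q/(\alpha r))$ and their adjoints tend
strongly to the identity. By dominated convergence, $U^*AU\to a(x,\xi)$
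and $U^*A^*U\to\overline{a(x,\xi)}$ strongly. All these operators are
uniformly bounded, so
\[
U^*G^*GU\to b^2G_0^*G_0\quad\text{strongly},\qquad G_0:=(1-Q_0)P_0Q_0 .
\]
Approximating $g(\sqrt t)$ uniformly on $[0,M^2]$ by polynomials, we see
that $U^*g(|G|)U\to g(b|G_0|)$ strongly.

Up to a constant factor of modulus one, $U^*$ maps the packet occurring
in \eqref{limit:eq} to $e^{i\tau\mu\cdot z}\varphi_r(z)$, where
\[
\varphi_r(z)=\delta_r(z)^{-d/2}
\beta\Bigl(\frac{z-\nu}{\delta_r(z)}\Bigr).
\]
Define $\varphi_0$ by the same formula with $r=0$. By \eqref{support:eq}
and \eqref{chart:eq}, the functions $\varphi_r$ are uniformly bounded and
supported in $\{|z-\nu|\le1\}$. By \eqref{flat:eq} they converge to
$\varphi_0$ almost everywhere, and hence in $L^2$. This proves
\eqref{limit:eq} with
\[
F_0(\tau)=\bigl\langle g(b|G_0|)\,e^{i\tau\mu\cdot z}\varphi_0,\
e^{i\tau\mu\cdot z}\varphi_0\bigr\rangle .
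\]

\textit{Step 2: the integral.} If $n\cdot m=0$, then $P_0$ commutes with
$Q_0$. Hence $G_0=0$, and both sides of \eqref{mass:eq} vanish. Otherwise
choose $m'=\pm m$ with $n\cdot m'<0$, and write $z=w+tm'$ with
$w\perp n$ and $t\in\R$. Then
\[
dz=|n\cdot m|\,dw\,dt,\qquad -n\cdot z=t\,|n\cdot m|,\qquad
Q_0=\chi_-(-t),\qquad P_0=\chi_-(\pm D_t).
\]
So $G_0$ acts in the variable $t$ alone, with kernel
$\pm(2\pi i(t-t'))^{-1}$ for $t<0<t'$. After the reflection $t\mapsto-t$
this is $\pm iK$. Since $K\ge0$, the operator $|G_0|$ acts as $K$ on each
half-line $\{w+tm':t>0\}$. The factor $e^{i\tau\mu\cdot w}$ is constant
on such a half-line, so \eqref{mellin:eq} gives
\begin{multline*}
F_0(\tau)=\frac{|n\cdot m|}{2\pi}\int_{n^\perp}\int_\R
g\Bigl(\frac b{2\cosh\pi\omega}\Bigr)\\
\times\biggl|\int_0^\infty e^{i\tau t\,\mu\cdot m'}\varphi_0(w+tm')\,
t^{-\frac12-i\omega}\,dt\biggr|^2d\omega\,dw .
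\end{multline*}
By Plancherel's theorem, the integral in $\tau$ of the squared modulus
equals
\[
\frac{2\pi}{|\mu\cdot m|}\int_0^\infty\varphi_0(w+tm')^2\,\frac{dt}t,
\]
which does not depend on $\omega$. Therefore
\begin{equation}\label{product:eq}
\int_\R F_0(\tau)\,d\tau=\frac{|n\cdot m|}{|\mu\cdot m|}
\int_\R g\Bigl(\frac b{2\cosh\pi\omega}\Bigr)d\omega
\int_{n\cdot z<0}\frac{\varphi_0(z)^2}{\delta_0(z)}\,dz .
\end{equation}
The same computation with $|g|$ in place of $g$ justifies the change in
the order of integration.

The substitution $t=1/\cosh\pi\omega$ shows that the first integral on
the right of \eqref{product:eq} equals $\pi\,\GU(g;b)$. For the second,
rotate the coordinates so that $-n\cdot z=z_d$. The map
$z\mapsto\zeta=(z-\nu)/z_d$ is a bijection of $\{z_d>0\}$ onto
$\{\zeta_d<1\}$ with Jacobian $\nu_dz_d^{-d-1}$, and its image contains
the support of $\beta$. So the second integral equals
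$\|\beta\|^2/\nu_d=1/|\nu\cdot n|$, and \eqref{mass:eq} follows.
\end{proof}

\subsection{Proof of Theorem \ref{main:thm}}
By \eqref{even:eq} and Lemma \ref{trace:lem}, formula \eqref{main:eq} is
equivalent to
\begin{equation}\label{goal:eq}
\frac\alpha{\log\alpha}\int_\Lambda\int_{\R^d}F_\alpha\,d\xi\,dx
\ \longrightarrow\
\pi\int_{\partial\Lambda}\int_{\partial\Omega}
\GU(g;|a|)\,|n\cdot m|\,dS_\xi\,dS_x .
\end{equation}
Choose finitely many continuous functions $\psi_j(x)\ge0$, each compactly
supported in a chart of $\Lambda$, whose sum is at most $1$ everywhere
and equals $1$ within some distance $\varepsilon>0$ of $\partial\Lambda$.
Choose functions $\theta_k(\xi)$ for $\Omega$ in the same way, with the
same $\varepsilon$.

For $x\in\Lambda$ we have $\sum_{j,k}\psi_j(x)\theta_k(\xi)=1$ unless
either $\rho(\xi)\ge\varepsilon$, or
$\rho(\xi)<\varepsilon\le\delta(x)$. By Lemma \ref{bound:lem}, the
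integrals of $|F_\alpha|$ over these two regions are at most
\[
C\int_\Lambda(1+\alpha\delta(x))^{-2}\,dx
\qquad\text{and}\qquad
C\int_{\rho(\xi)<\varepsilon}(1+\alpha\varepsilon\rho(\xi))^{-2}\,d\xi .
\]
Both are $O(\alpha^{-1})$, as one sees from \eqref{chart:eq} by
integrating in the charts. It is therefore enough to prove
\eqref{goal:eq} with one factor $\psi_j(x)\theta_k(\xi)$ inserted on both
sides.

Put $\Phi_\alpha=\psi_j\theta_kF_\alpha$. In the corresponding charts
$(S,\nu,t_0)$ and $(\Sigma,\mu,t_1)$, the integral of $\Phi_\alpha$ over
$\Lambda\times\R^d$ is
\[
I_\alpha=\int_S\int_\Sigma|\nu\cdot n|\,|\mu\cdot m|
\int_0^{t_0}\int_{-t_1}^{t_1}\Phi_\alpha(x+r\nu,\xi+t\mu)
\,dt\,dr\,dS_\xi\,dS_x .
\]
Since $|\Phi_\alpha|\le C$, the range $r<\alpha^{-1}$ contributes
$O(\alpha^{-1})$. In the remaining range substitute
\[
r=\alpha^{-\sigma},\qquad t=\frac\tau{\alpha r},\qquad
dt\,dr=\frac{\log\alpha}\alpha\,d\tau\,d\sigma .
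\]
This gives
\begin{multline*}
\frac\alpha{\log\alpha}\,I_\alpha
=\int_S\int_\Sigma|\nu\cdot n|\,|\mu\cdot m|\\
\times\int_0^1\int_\R
\Phi_\alpha\bigl(x+\alpha^{-\sigma}\nu,\ \xi+\alpha^{\sigma-1}\tau\mu\bigr)
\,d\tau\,d\sigma\,dS_\xi\,dS_x+o(1),
\end{multline*}
where the integrand is replaced by zero unless $\alpha^{-\sigma}<t_0$ and
$\alpha^{\sigma-1}|\tau|<t_1$.

By \eqref{point:eq}, and \eqref{chart:eq} for both domains, the integrand
is bounded by $C(1+|\tau|)^{-2}$. For each $\sigma\in(0,1)$ we have
$r\to0$ and $\alpha r\to\infty$ as $\alpha\to\infty$. Hence, by
\eqref{limit:eq}, at regular points $x,\xi$ the factor $\Phi_\alpha$
tends to $\psi_j(x)\theta_k(\xi)F_0(\tau)$, which does not depend on
$\sigma$. Dominated convergence and \eqref{mass:eq} now yield
\[
\frac\alpha{\log\alpha}\,I_\alpha\ \longrightarrow\
\pi\int_S\int_\Sigma\psi_j(x)\theta_k(\xi)\,
\GU\bigl(g;|a(x,\xi)|\bigr)\,|n\cdot m|\,dS_\xi\,dS_x .
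\]
Summing over $j$ and $k$ we obtain \eqref{goal:eq}, and with it
Theorem \ref{main:thm}. \qed

\end{document}
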